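# Stability of the uniform population-imbalanced superfluid in the BCS-BEC crossover of three-component ultracold fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the paired, population-imbalanced state of a U(3) invariant three-component Fermi gas survives when the pair field may vary in space. Within BCS theory we prove that at zero temperature, at every interaction strength, no periodic pair field that depends on at most two coordinates has lower energy than the uniform one. This excludes color density waves and Fulde-Ferrell-Larkin-Ovchinnikov states with coplanar wave vectors, whatever their amplitude. At all temperatures below the transition, we prove stability against small modulations of every wave vector and obtain the color stiffness in closed form. We also show that conserved color numbers can be accommodated by a helix, which in a large sample costs less than a domain wall.

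## I. Introduction

Fermi gases with more than two internal states can have nearly SU(N) invariant interactions [1], and offer simple settings for the kinds of pairing expected in dense quark matter. The three-component gas is the smallest balanced system in which pairing must leave some fermions out.

With a U(3) invariant attraction, two species pair while the third stays normal [2,3]. The paired species become more populous than the third, as found at $T=0$ by He, Jin, and Zhuang [4] and near the transition by Cherng, Refael, and Demler [5]. Ozawa and Baym [6] followed this state through the BCS-BEC crossover. Later work treated optical lattices [7] and unequal chemical potentials [8].

These phase diagrams compare uniform states and their mixtures. Reference [6] proposed that fixed populations lead to domains, and left open whether a color density wave or a Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state forms instead. Such a state is a serious competitor: a pair field whose color direction varies in space involves all three species, and might gain pairing energy at all three Fermi surfaces. For two components the BCS minimum is known to be uniform for a class of attractive interactions [9,10], but those proofs do not cover an unpaired species.

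Here we address this question throughout the crossover. We first show that at $T=0$ the local density approximation is a lower bound on the energy of any periodic pair field that is constant along one direction. The method is to bound the Bogoliubov-de Gennes energy by an average over ordinary Schrödinger operators, to which a sharp Lieb-Thirring inequality applies. We then prove linear stability at all temperatures, with no restriction on the geometry, and calculate the color stiffness. Finally we impose conservation of color.

We work in BCS mean field theory, except for one exact bound in Sec. V, and we neglect Efimov states as in Ref. [6]. The global result is limited to $T=0$. Its extension to fully three-dimensional patterns is conditional on a form of the Lieb-Thirring conjecture.

## II. Three-component fermions in a nonuniform pair field

The Hamiltonian is

$$
\mathcal H-\mu\mathcal N=\int d^3r\left[\psi_\alpha^\dagger h\,\psi_\alpha+\frac U2\,\psi_\alpha^\dagger\psi_\beta^\dagger\psi_\beta\psi_\alpha\right],\qquad h=\epsilon-\mu , \tag{1}
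$$

where $\alpha,\beta$ are the colors r, g, b, $\epsilon=-\nabla^2/2m$, and $\hbar=k_B=1$. We regularize on a lattice, with $\epsilon_k=k^2/2m$ in the Brillouin zone and

$$
\frac1U=\frac{m}{4\pi a}-\int_k\frac{1}{2\epsilon_k},\qquad \int_k\equiv\int\frac{d^3k}{(2\pi)^3}.
$$

We send the volume $V$ to infinity first, and then the lattice spacing to zero. Hartree terms proportional to $U$ vanish in this limit and are omitted.

The pair field is a complex three-vector $\boldsymbol\Delta(\mathbf r)$, or equivalently the antisymmetric matrix $D_{\alpha\beta}=\varepsilon_{\alpha\beta\gamma}\Delta_\gamma$. The thermodynamic potential per unit volume, relative to the normal state, is

$$
\Omega[\boldsymbol\Delta]=-\frac{\overline{|\boldsymbol\Delta|^2}}{U}-\frac{T}{2V}\operatorname{Tr}\left[\ln\cosh\frac{H}{2T}-\ln\cosh\frac{H_0}{2T}\right],\qquad
H=\begin{pmatrix}h&D\\D^\dagger&-h\end{pmatrix}. \tag{2}
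$$

A bar denotes a spatial average, and $H_0$ is $H$ at $D=0$.

For the uniform field $\boldsymbol\Delta=(0,0,\Delta)$, which pairs r with g, Eq. (2) reduces to

$$
\Omega_u(\Delta^2)=-\frac{m\Delta^2}{4\pi a}-\int_k\left[2T\ln\frac{\cosh(E/2T)}{\cosh(\xi/2T)}-\frac{\Delta^2}{2\epsilon_k}\right], \tag{3}
$$

with $\xi=\epsilon_k-\mu$ and $E=\sqrt{\xi^2+\Delta^2}$. We use two sums over fermionic Matsubara frequencies,

$$
g(x)=T\sum_\omega\frac1{\omega^2+x}=\frac{\tanh(\sqrt x/2T)}{2\sqrt x},\qquad
\kappa(x,y)=T\sum_\omega\frac{1}{(\omega^2+x)(\omega^2+y)} .
$$

Since $g$ is decreasing, $\Omega_u$ is strictly convex in $\Delta^2$. We denote its minimum by $\Omega_0$. Below the transition, the minimum is at the solution of the gap equation $-1/U=\int_k g(E^2)$.

The densities are $n_r=n_g=\int_k[\frac12-\xi g(E^2)]$ and $n_b=\int_k[\frac12-\xi g(\xi^2)]$. Hence

$$
n_r-n_b=\int_k\xi\,[g(\xi^2)-g(E^2)]>0 \tag{4}
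$$

whenever $\Delta\neq0$. Indeed, the integrand is odd in $\xi$ and positive for $\xi>0$, and the density of states increases with $\xi$. The same argument shows that $n_r$ increases with $\Delta^2$ at fixed $\mu$.

## III. BCS mean field at T = 0

In this section we prove that at $T=0$, for every $\mu$ and $a$,

$$
\boxed{\;\Omega[\boldsymbol\Delta]\ \ge\ \overline{\Omega_u\big(|\boldsymbol\Delta(\mathbf r)|^2\big)}\ \ge\ \Omega_0\;} \tag{5}
$$

for every periodic, twice continuously differentiable pair field that is independent of one Cartesian coordinate, which we call $z$. The magnitude, phase, and color direction may vary arbitrarily in the $xy$ plane. The second inequality holds by the definition of $\Omega_0$, so the task is to prove the first.

### A. Reduction to Schrödinger operators

We factor the Bogoliubov-de Gennes operator as

$$
H=\tau_3(h+iB),\qquad B(\mathbf r)=\begin{pmatrix}0&-iD\\ iD^\dagger&0\end{pmatrix}, \tag{6}
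$$

where $\tau_3$ is the Pauli matrix in Nambu space. The $6\times6$ matrix $B$ is Hermitian, with eigenvalues $|\boldsymbol\Delta|$, $0$, and $-|\boldsymbol\Delta|$, each twice. Since $\tau_3$ is unitary, $\operatorname{Tr}|H|$ equals the trace norm $\|h+iB\|_1$, the sum of the singular values. At $T=0$ the fermionic part of Eq. (2) is therefore $-\|h+iB\|_1/4V$, up to a constant.

For any two Hermitian matrices $h$ and $B$,

$$
\|h+iB\|_1\le\int_{-\infty}^{\infty}dt\,w(t)\operatorname{Tr}|h+tB|,\qquad w(t)=\tfrac12(1+t^2)^{-3/2}, \tag{7}
$$

with equality when they commute. This is an operator form of Cauchy's formula for a length as an average of projections.

To prove Eq. (7), use the polar decomposition $h+iB=e^{i\varphi}|h+iB|$, with $\varphi$ Hermitian. It gives

$$
\|h+iB\|_1=\operatorname{Re}\operatorname{Tr}\left[e^{-i\varphi}(h+iB)\right]=\operatorname{Tr}(h\cos\varphi+B\sin\varphi).
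$$

Let $S_t=\operatorname{sgn}(\cos\varphi+t\sin\varphi)$. Substituting $t=\tan\theta$, we find for each eigenvalue of $\varphi$

$$
\int dt\,w(t)(1+it)S_t=\frac14\int_0^{2\pi}d\theta\,e^{i\theta}\operatorname{sgn}\cos(\theta-\varphi)=e^{i\varphi}.
$$

Thus $\int dt\,wS_t=\cos\varphi$ and $\int dt\,w\,tS_t=\sin\varphi$, and so

$$
\|h+iB\|_1=\int dt\,w(t)\operatorname{Tr}[S_t(h+tB)].
$$

Equation (7) follows because $\|S_t\|\le1$. If $h$ and $B$ commute, $S_t$ is the sign of $h+tB$ and equality holds.

The operator $h+tB$ describes independent particles in a matrix potential, with no pairing. With $x_-=\max(-x,0)$, we define its filled-sea energy, the semiclassical counterpart, and their difference:

$$
\Phi(t,\lambda)=\frac1V\operatorname{Tr}(\epsilon+tB-\lambda)_-,\qquad
\Phi_{\rm cl}(t,\lambda)=\int_k\overline{\operatorname{tr}\big(\epsilon_k+tB(\mathbf r)-\lambda\big)_-},\qquad
R=\Phi_{\rm cl}-\Phi . \tag{8}
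$$

We apply Eq. (7) to the operators in Eq. (6), and its equality case to the commuting pair $\xi_k$, $B(\mathbf r)$. In $|x|=x+2x_-$, the linear term has the same trace in the two cases. At any lattice spacing, therefore,

$$
\Omega[\boldsymbol\Delta]-\overline{\Omega_u(|\boldsymbol\Delta|^2)}\ \ge\ \frac12\int dt\,w(t)\,R(t,\mu). \tag{9}
$$

### B. The semiclassical bound

We use the following theorem of Laptev and Weidl [11]. For a Hermitian matrix potential $\mathcal V$ on $\mathbb R^d$ and any $\gamma\ge3/2$,

$$
\operatorname{Tr}(\epsilon+\mathcal V)_-^\gamma\le\int\frac{d^dr\,d^dk}{(2\pi)^d}\operatorname{tr}\big(\epsilon_k+\mathcal V(\mathbf r)\big)_-^\gamma . \tag{10}
$$

The inequality also holds per unit volume for periodic $\mathcal V$ (cf. Ref. [12]). To see this, apply it to $\mathcal V$ restricted to a large box. Imposing Dirichlet conditions on the box can only lower the left side, and the Dirichlet trace per unit volume converges to that of the periodic operator.

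Equation (8) has $\gamma=1$, which is outside the range of the theorem. However, $B$ is independent of $z$, and the free motion along $z$ raises the exponent by one half, as in the argument of Aizenman and Lieb [13]:

$$
\int\frac{dk_z}{2\pi}\left(\frac{k_z^2}{2m}+x\right)_-=\frac{2\sqrt{2m}}{3\pi}\,x_-^{3/2}.
$$

Thus $\Phi$ and $\Phi_{\rm cl}$ are the same multiple of the two sides of Eq. (10), taken per unit area with $d=2$, $\gamma=3/2$, and $\mathcal V=tB-\lambda$. In the continuum, then,

$$
R(t,\lambda)\ge0\qquad\text{for all } t,\ \lambda . \tag{11}
$$

Equation (9) was derived on the lattice, whereas Eq. (11) holds in the continuum. Moreover, the $t$ integrals of $\Phi$ and $\Phi_{\rm cl}$ separately diverge as the cutoff is removed. We show in Appendix A that Eq. (9) nevertheless survives the limit. Together with Eq. (11), this proves Eq. (5).

### C. Consequences

Equation (5) covers the Fulde-Ferrell and Larkin-Ovchinnikov states, color spirals, and all periodic superpositions of plane waves with coplanar wave vectors. It also covers periodic arrays of domain walls, vortex lines, or skyrmion lines. None of these has lower energy than the uniform state at any coupling, and any field whose magnitude departs from the uniform gap has strictly higher energy. Because the uniform state minimizes $\Omega$ at its own chemical potential, it also minimizes the energy within this class at fixed total density.

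The proof applies unchanged to $N$ colors. The local potential in Eq. (5) is then $\sum_j\Omega_u(d_j^2)$, where $d_1,\dots,d_{\lfloor N/2\rfloor}$ are the doubly degenerate singular values of $D(\mathbf r)$.

Independence of $z$ entered only through Eq. (11). Lieb and Thirring conjectured that Eq. (10) holds for scalar potentials at $d=3$, $\gamma=1$ [14]. If this is true for matrix potentials, Eq. (5) holds for all smooth periodic pair fields. We know of no proof of that statement and do not assume it.

## IV. Nonzero temperature

### A. Stability against modulations

We now show that the uniform paired state is strictly stable against every small static modulation with $\mathbf q\ne0$, at any coupling and any temperature below the transition, including $T=0$.

Write $\boldsymbol\Delta=(\eta_1,\eta_2,\Delta+\eta_3)$, with $\Delta$ the real solution of the gap equation. The unbroken SU(2)×U(1) symmetry decouples the three components at second order:

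$$
\delta\Omega=\sum_{\mathbf q}\Big[\Gamma(q)\big(|\eta_{1\mathbf q}|^2+|\eta_{2\mathbf q}|^2\big)+\Gamma_+(q)|(\operatorname{Re}\eta_3)_{\mathbf q}|^2+\Gamma_-(q)|(\operatorname{Im}\eta_3)_{\mathbf q}|^2\Big]. \tag{12}
$$

The kernels are the usual one-loop expressions [4]. Let unprimed and primed energies refer to momenta $\mathbf k+\mathbf q/2$ and $\mathbf k-\mathbf q/2$. After eliminating $U$ with the gap equation, the kernels in the paired channel are manifestly positive:

$$
\Gamma_-=\frac12\int_k(\xi-\xi')^2\kappa(E^2,E'^2),\qquad \Gamma_+=\Gamma_-+2\Delta^2\int_k\kappa(E^2,E'^2).
$$

The fields $\eta_1$ and $\eta_2$ pair a gapped fermion with a blue one. Their kernel is

$$
\Gamma(q)=-\frac1U-\int_kT\sum_\omega\frac{\omega^2+\xi\xi'}{(\omega^2+E^2)(\omega^2+\xi'^2)}=\frac12\int_k\mathcal K ,
$$

$$
\mathcal K=(\xi-\xi')\left[\xi\,\kappa(E'^2,\xi^2)-\xi'\kappa(E^2,\xi'^2)\right]. \tag{13}
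$$

This integrand is not positive. At $T=0$ and small $\xi-\xi'$, for example, it is negative for $0<\xi<(\sqrt2-1)E$. Stability therefore depends on the form of the kinetic energy.

Take $\mathbf q$ along $z$, and write $\xi=X+\delta/2$ and $\xi'=X-\delta/2$, where $\delta=k_zq/m$. The transverse momenta enter only through $X$ and have a constant density of states. Hence

$$
\Gamma(q)=\frac{m}{4\pi}\int\frac{dk_z}{2\pi}\,I,\qquad
I=\int_{X_0}^\infty dX\,\mathcal K,\qquad X_0=\frac{k_z^2}{2m}+\frac{q^2}{8m}-\mu , \tag{14}
$$

where the $X$ integral is taken at fixed $\delta$. In Appendix B we prove that $I\ge0$ for all $X_0$ and $\delta$, and that $I>0$ when $X_0\ge|\delta|/2>0$. The latter condition holds at large $|k_z|$. Therefore

$$
\boxed{\;\Gamma(q)>0\quad\text{for all } q\neq0 .\;} \tag{15}
$$

### B. Color stiffness

At long wavelengths $\Delta^2\Gamma(q)\to Sq^2/2m$. Appendix B gives

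$$
S=n_r+n_b-\frac1{\Delta^2}\int_0^{\Delta^2}dc\,\big[n_r(c)+n_n(c)\big]. \tag{16}
$$

Here $n_r(c)$ is the red density and $n_n(c)=-\frac23\int_k\epsilon_kf'(E)$ is the normal-fluid density per paired color. Both are evaluated with gap $\sqrt c$ at fixed $\mu$ and $T$, and $f$ is the Fermi function.

At $T=0$ we have $n_n=0$, and the monotonicity of $n_r(c)$ gives $n_b<S<n_r$. The stiffness tends to $n_r$ in the BCS limit and to $n_r/2$ in the BEC limit.

At frequency $q_0$ and $T=0$, the kernel $\Gamma$ acquires the term $-q_0(n_r-n_b)/\Delta^2$ [4,15]. The two color Goldstone modes thus have the dispersion

$$
q_0=\frac{S}{n_r-n_b}\,\frac{q^2}{2m}. \tag{17}
$$

In the BEC limit this is $q^2/4m$, the kinetic energy of a molecule. Reference [4] gives $q^2/2m$ at all couplings. The difference comes from the term proportional to $\mathbf p\cdot\mathbf q$ in its Eq. (A9), which also contributes at order $q^2$.

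## V. Conserved color numbers

A uniform state with $\boldsymbol\Delta=\Delta\mathbf d$ and $|\mathbf d|=1$ has

$$
\langle\psi_\alpha^\dagger\psi_\beta\rangle=n_r\delta_{\alpha\beta}-(n_r-n_b)\,d_\alpha d_\beta^* . \tag{18}
$$

Any prescribed densities $\bar n_\alpha$ between $n_b$ and $n_r$, with total $n=2n_r+n_b$, are obtained by choosing $|d_\alpha|^2=(n_r-\bar n_\alpha)/(n_r-n_b)$. In particular, equal populations alone do not require inhomogeneity [4]. The off-diagonal color charges are conserved as well, however, and they vanish in an incoherently prepared mixture.

Phase separation has been proposed for mixtures with fixed populations [5–7], with walls that become broad near the symmetric point [16]. At the symmetric point a cheaper state is available. Smooth twists play the same role in Bose gases and ferromagnets of fixed total spin [17,18].

In a periodic cube of side $L$, apply the Lieb-Schultz-Mattis type twist [19]

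$$
\psi_\alpha\to e^{i\ell_\alpha qx}\psi_\alpha,\qquad (\ell_1,\ell_2,\ell_3)=(0,1,-1),\qquad q=2\pi/L . \tag{19}
$$

The twist leaves the interaction energy, the entropy, and the density of each color unchanged. The off-diagonal elements of Eq. (18) now oscillate and integrate to zero. If the initial state carries no currents, the only cost is the kinetic energy $(q^2/2m)V(\bar n_2+\bar n_3)$. For equal populations, the free energy needed to neutralize the color charges therefore obeys

$$
\delta F\le\frac{4\pi^2}{3}\,\frac{nL}{m}. \tag{20}
$$

This bound does not rely on mean field theory. It holds for any translation-invariant, current-free state of the form (18), and for any color-independent density-density interaction. A wall with nonzero tension costs an energy of order $L^2$, so a large sample prefers the helix. The three densities in the helix are uniform, and the imbalance appears as a rotating coherence between colors.

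In mean field theory at $T=0$, a slowly varying texture has the energy density

$$
\frac{S}{2m}\left(|\nabla\mathbf d|^2-|\mathbf d^\dagger\nabla\mathbf d|^2\right)+\frac{n_r}{4m}|\mathbf d^\dagger\nabla\mathbf d|^2 . \tag{21}
$$

The balanced helix has $\mathbf d^\dagger\nabla\mathbf d=0$ and $\overline{|\nabla\mathbf d|^2}=2q^2/3$, so its cost relaxes to $4\pi^2SL/3m$.

Color neutrality requires $\overline{d_\alpha d^*_\beta}=\delta_{\alpha\beta}/3$. The three lowest eigenvalues of $-\nabla^2$ are $0,q^2,q^2$, so every neutral texture has $\overline{|\nabla\mathbf d|^2}\ge2q^2/3$. For $\mu\le0$, the function $n_r(c)$ is concave and vanishes at $c=0$, and Eq. (16) gives $S\le n_r/2$. The helix then minimizes Eq. (21) among all neutral textures. For $\mu>0$, the bound $S<n_r$ shows that it is within a factor of two of the minimum.

Two parts of the mean field problem remain open: fully three-dimensional crystals of finite amplitude, and finite-amplitude modulations at $T>0$. By Eq. (15), neither can emerge from the uniform superfluid through a linear instability. The effects of pairing fluctuations and Efimov states on these conclusions also remain to be determined.

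## Appendix A: Removal of the cutoff

We show that Eq. (9) holds in the continuum limit. Let $B_0=\max|\boldsymbol\Delta|$ and fix $M>|\mu|$. Constants $C$ are independent of $t$ and of the lattice spacing.

*Subtraction.* Let $\rho=\epsilon+M+x$ with $x\ge0$, and let $K_x=\rho^{-1/2}B\rho^{-1/2}$. The number of negative eigenvalues of $\rho+tB$ equals the number of eigenvalues $\nu$ of $K_x$ with $t\nu<-1$. Integrating this number over $x$ gives $V\Phi(t,-M)$. Integrating it over $t$ with weight $|t|^{-3}$ gives $\nu^2/2$ for each eigenvalue. We obtain an identity closely related to that of Frenkel [20]:

$$
\int\frac{dt}{|t|^3}\,\Phi(t,-M)=\frac1{2V}\int_0^\infty dx\operatorname{Tr}K_x^2=\frac12\int_0^\infty dx\sum_{\mathbf q}\operatorname{tr}(B_{\mathbf q}^\dagger B_{\mathbf q})\int_k\frac1{\rho_{\mathbf k}\rho_{\mathbf k+\mathbf q}} .
$$

The same formula holds for $\Phi_{\rm cl}$, with $\rho_{\mathbf k}^2$ in the denominator. By the Schwarz inequality, $\int dt\,|t|^{-3}R(t,-M)\ge0$ on the lattice. Equation (9) therefore implies

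$$
\Omega-\overline{\Omega_u}\ \ge\ \frac12\int dt\left[w(t)R(t,\mu)-\frac{R(t,-M)}{2|t|^3}\right]. \tag{A1}
$$

The second term in the integrand vanishes for $|t|<M/B_0$. At large $|t|$ we have

$$
\left|w-\frac{1}{2|t|^{3}}\right|\le C|t|^{-5},\qquad \Phi\le C|t|^{5/2},\qquad 0\le\Phi(t,\mu)-\Phi(t,-M)\le C|t|^{3/2}.
$$

The last two bounds follow by counting states, using $tB\ge-|t|B_0$, and they hold for $\Phi_{\rm cl}$ as well. The integrand in Eq. (A1) is thus bounded by $C(1+|t|)^{-3/2}$, where $C$ may depend on $M$. At fixed $t$, both $\Phi$ and $\Phi_{\rm cl}$ converge to their continuum values. By dominated convergence, Eq. (A1) holds in the continuum.

*Size of the subtracted term.* We now work in the continuum, with $|t|\ge1$ in a fixed unit of energy and with constants independent of $M$. Set $\beta=1/|t|$. The heat trace per unit volume is

$$
Z=\beta^2\int d\lambda\,e^{-\beta\lambda}\Phi(t,\lambda).
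$$

By the Feynman-Kac formula,

$$
Z=\left(\frac{m}{2\pi\beta}\right)^{3/2}\overline{\left\langle\operatorname{tr}\,\mathcal T\exp\left[-t\int_0^\beta ds\,B(\mathbf r+\mathbf x_s)\right]\right\rangle},
$$

where $\mathcal T$ denotes ordering in $s$, and $\mathbf x_s$ is a Brownian bridge with $\langle\mathbf x_s\rangle=0$ and $\langle\mathbf x_s^2\rangle\le C\beta$. Setting $\mathbf x_s=0$ gives $Z_{\rm cl}$.

Expand in $B(\mathbf r+\mathbf x_s)-B(\mathbf r)$, noting that $\beta|t|=1$. The average of the linear term is $O(\beta)$ by Taylor's theorem, and the remainder is also $O(\beta)$. Hence $Z_{\rm cl}-Z\le C|t|^{1/2}$. Since $R\ge0$, it follows that

$$
\int_{-\infty}^{|t|}d\lambda\,R(t,\lambda)\le C|t|^{5/2}. \tag{A2}
$$

Next, $\Phi$ is convex in $\lambda$, so that $\Phi(\lambda)\ge2\Phi(\lambda+\eta)-\Phi(\lambda+2\eta)$. In the last term we use $\Phi\le\Phi_{\rm cl}$. We also have $\partial_\lambda^2\Phi_{\rm cl}\le C|t|^{1/2}$ for $\lambda\le2|t|$. For $\lambda\le0$ and $0<\eta\le|t|$, these facts give

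$$
R(t,\lambda)\le2R(t,\lambda+\eta)+C|t|^{1/2}\eta^2 .
$$

Averaging over $0<\eta<|t|^{2/3}$ and using Eq. (A2), we find $R(t,\lambda)\le C|t|^{11/6}$, uniformly in $\lambda\le0$.

The subtracted term in Eq. (A1) is therefore at most $C\int_{M/B_0}^\infty t^{-7/6}dt=O(M^{-1/6})$. Letting $M\to\infty$ gives Eq. (9) in the continuum.

## Appendix B: The integral I

Since $\mathcal K$ is symmetric in $\xi$ and $\xi'$, we may take $\delta>0$. We work at $T>0$ and obtain $T=0$ as a limit. Define

$$
\xi_{1,2}=X_0\pm\delta/2,\qquad y_1=\xi_1-s\delta,\qquad y_2=\xi_2+s\delta,\qquad c_s=s(1-s)\delta^2+s\Delta^2,
$$

$$
W(y,c)=-\int_y^\infty dy'\,g'(y'^2+c)>0 .
$$

Insert $\kappa(x,y)=-\int_0^1ds\,g'(sx+(1-s)y)$ into Eq. (13). In the first term the argument of $g'$ becomes $(\xi-s\delta)^2+c_s$, and in the second it becomes $(\xi'+s\delta)^2+c_s$. Integrating over $X$ gives

$$
I=\delta\int_0^1ds\left\{s\delta\,[W(y_1,c_s)+W(y_2,c_s)]+\tfrac12\left[g(y_1^2+c_s)-g(y_2^2+c_s)\right]\right\}. \tag{B1}
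$$

We also need the relation $g(E^2)+2E^2g'(E^2)=-f'(E)$. It implies

$$
\partial_y[y\,g(y^2+c)]=-f'\big(\sqrt{y^2+c}\big)-2c\,g'(y^2+c),
$$

and hence

$$
2c\,W(y,c)=\tfrac12-y\,g(y^2+c)+\int_y^\infty dy'\,f'\big(\sqrt{y'^2+c}\big). \tag{B2}
$$

*Case $X_0\le0$.* For $s<1/2$ we have $y_1^2\le y_2^2$ and $c_s\le c_{1-s}$. The replacement $s\to1-s$ interchanges $y_1$ and $y_2$. By the convexity of $g$, the last brackets of Eq. (B1) at $s$ and at $1-s$ have a nonnegative sum. Thus $I>0$.

*Case $X_0\ge\delta/2$.* Here $y_1,y_2\ge0$. Because $-f'$ decreases on the positive axis, the integral in Eq. (B2) is at least $-f(y)=y\,g(y^2)-\frac12$. Hence

$$
W(y,c)\ge\tfrac12\,y\,\kappa(y^2+c,y^2).
$$

We insert this in Eq. (B1), use $s\delta=\xi_1-y_1=y_2-\xi_2$, and write out the frequency sums:

$$
I\ge\frac\delta2\,T\sum_\omega(J_1-J_2),\qquad
J_j=\int_0^1ds\,\frac{\omega^2+\xi_jy_j}{(\omega^2+y_j^2)(\omega^2+y_j^2+c_s)} .
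$$

With $\zeta_j=\xi_j+i\omega$ and $u_j=|\zeta_j|^2+\Delta^2$,

$$
J_1=\operatorname{Re}\int_0^1\frac{\zeta_1\,ds}{[(1-s)\zeta_1+s\zeta_2]\,[(1-s)|\zeta_1|^2+su_2]}
=\operatorname{Re}\int_0^\infty\frac{dx}{(x+\zeta_1^*\zeta_2)(x+u_2)},
$$

where we substituted $x=|\zeta_1|^2(1-s)/s$. Interchanging the indices gives $J_2$. Therefore

$$
I\ge\frac\delta2\,T\sum_\omega\int_0^\infty dx\,\operatorname{Re}\left[\frac1{x+\zeta_1^*\zeta_2}\right]\left[\frac1{x+u_2}-\frac1{x+u_1}\right]. \tag{B3}
$$

Both factors are positive, since $\operatorname{Re}\zeta_1^*\zeta_2=\omega^2+\xi_1\xi_2>0$ and $u_1-u_2=2X_0\delta>0$. The bound remains strictly positive at $T=0$.

*Case $0<X_0<\delta/2$.* For $X_0\le X\le\delta/2$ we have $\xi\ge0\ge\xi'$, so both terms of $\mathcal K$ are nonnegative. Thus $I$ is at least its value at $X_0=\delta/2$, which is positive. This completes the proof of Eq. (15).

Finally, as $\delta\to0$, Eq. (B1) gives $\Delta^2I/\delta^2\to\sigma(X_0)$, where

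$$
\sigma(X)=\int_0^1ds\left[2s\Delta^2\,W(X,s\Delta^2)+X(1-2s)\,\partial_s\,g(X^2+s\Delta^2)\right].
$$

Equation (14) then yields $S=\int_k\sigma(\xi_k)$. We use Eq. (B2) in the first term and integrate the second by parts in $s$. Together with the identity

$$
\int_k\int_{\xi_k}^\infty dX\,F(X)=\frac23\int_k\epsilon_kF(\xi_k),
$$

this gives Eq. (16).
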